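\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\TV}{TV}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Optimal relaxation in a hyperbolic Kompaneets model]
{Condensate mass and optimal relaxation in a hyperbolic model for the Kompaneets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bose-Einstein condensation, Kompaneets equation, rate of convergence}
\subjclass[2020]{35Q85, 35L65, 35B40, 35F21}

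\begin{abstract}
Ballew, Iyer and Pego introduced a hyperbolic model of the Kompaneets equation for photons undergoing Compton scattering. They showed that each solution with compactly supported, integrable data converges to one member of a family of equilibria. The limit was not identified and no rate was given. We classify all non-negative entropy solutions, with no condition on the support or integrability of the data. We give explicit formulas for the limit, and for the mass of the Bose-Einstein condensate at every time. For all large $t$ we determine exactly the largest possible $L^1$ distance to the limit. It is attained by an explicit solution and is asymptotic to $12e^{-4t/3}$. We also compute the leading-order decay of individual solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sxnIntro}

When photons exchange energy with a thermal bath of electrons only through Compton scattering, their number density $n(t,x)$ at energy $x>0$ is modeled by the equation of Kompaneets~\cite{K57},
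\begin{equation}\label{eqnKomp}
  \partial_t n=\partial_x\bigl(x^2\partial_x n-gn+n^2\bigr),\qquad g(x)=2x-x^2 .
\end{equation}
Scattering preserves photons, yet the equilibria $x^2/(e^{x+\mu}-1)$, $\mu\ge0$, can hold only a bounded number of them. A surplus accumulates at zero energy, where it is regarded as a Bose-Einstein condensate~\cite{ZL69,CL86}.

Escobedo, Herrero and Vel\'azquez~\cite{EHV98} constructed solutions of~\eqref{eqnKomp} that develop an out-flux at $x=0$. Levermore, Liu and Pego~\cite{LLP16} proved convergence to equilibrium for a parabolic model on a bounded interval. Later, Ballew, Iyer, Levermore, Liu and Pego~\cite{BILLP} proved convergence for~\eqref{eqnKomp} itself. They computed the limit from the data when the data lie entirely above or entirely below the largest equilibrium.

This paper concerns the hyperbolic model of Ballew, Iyer and Pego~\cite{BIP16},
\begin{equation}\label{eqnModel}
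  \partial_t n+\partial_xF(x,n)=0,\qquad F(x,n)=g(x)n-n^2,\qquad F\to0\ \text{ as }x\to\infty .
\end{equation}
Nothing is prescribed at $x=0$. The equilibria are $\hat n_\alpha=g\mathbf 1_{(\alpha,2)}$ with $\alpha\in[0,2]$. The main theorem of~\cite{BIP16} states that non-negative, compactly supported $L^1$ data give a unique entropy solution, that its photon number $N[n]=\int_0^\infty n\,dx$ does not increase, and that it converges in $L^1$ to some $\hat n_\alpha$. The proof uses compactness and gives no rate, and the determination of $\alpha$ is left open there. We find $\alpha$ and the optimal rate, and we remove the hypotheses on the data.

We describe the data by the number of photons above each energy. An \emph{initial datum} is any non-increasing, right-continuous function $U_0\colon[0,\infty)\to[0,\infty]$, and we always put $U_0(\infty)=0$. A solution has datum $U_0$ if $\int_x^\infty n(t,z)\,dz\to U_0(x)$ for a.e.\ $x$ as $t\to0$. A density or measure $n_0\ge0$, of finite or infinite mass, corresponds to $U_0(y)=\int_{(y,\infty)}n_0$. A positive limit of $U_0$ at infinity represents photons that start at infinite energy. For $y\in[0,\infty]$ let
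\[
  G(y)=\int_0^y\hat n_0\,dx,\qquad H(y)=\tfrac43-G(y),\qquad \Phi(y)=U_0(y)+G(y).
\]
Thus $G(y)=y^2-y^3/3$ on $[0,2]$, $G=4/3$ on $[2,\infty]$, and $N[\hat n_\alpha]=H(\alpha)$. The function $\Phi$ is lower semicontinuous on $[0,\infty]$.

Our bounds involve one explicit solution. Let $s(t)=2/(1-e^{-2t})$. For $x<s(t)$ define $\bar n$ by
\[
  \bar n(t,x)=\tfrac12\Bigl(g(x)+\sqrt{g(x)^2+4E}\Bigr),
  \quad\text{where $E>0$ solves}\quad
  \int_x^\infty\frac{dz}{\sqrt{g(z)^2+4E}}=t,
\]
and let $\bar n=0$ for $x\ge s(t)$. Set $\cD(t)=\|\bar n(t,\cdot)-\hat n_0\|_{L^1}$. Entropy solutions are defined in Section~\ref{sxnEntropy}, and are non-negative by definition. Throughout, $C$ denotes an absolute constant unless stated otherwise.

\begin{theorem}\label{thmMain}
For every initial datum there is a unique entropy solution $n$ of~\eqref{eqnModel}, and every entropy solution has an initial datum. The solution satisfies
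\begin{equation}\label{eqnUniv}
  0\le n\le\bar n,\qquad \TV[n(t,\cdot)]\le C(1-e^{-t})^{-2}.
\end{equation}
Define $\alpha\in[0,2]$ by
\begin{equation}\label{eqnAlpha}
  N[\hat n_\alpha]=\min_{y\in[0,\infty]}\Bigl\{U_0(y)+\int_0^y\hat n_0\,dx\Bigr\}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item The photon number is non-increasing, and for all $t>0$,
\[
  0\le N[n(t,\cdot)]-N[\hat n_\alpha]\le\cD(t).
\]
\item For all $t>0$ we have $\|n(t,\cdot)-\hat n_\alpha\|_{L^1}\le C\cD(t)$. Moreover, there is an absolute constant $t_0>1$ such that
\begin{equation}\label{eqnSharp}
  \|n(t,\cdot)-\hat n_\alpha\|_{L^1}\le\cD(t)\qquad\text{if $t\ge t_0$ or $t\le1/t_0$.}
\end{equation}
\item As $t\to\infty$, $\cD(t)=(12+o(1))e^{-4t/3}$. The function $\bar n$ is the solution with datum $U_0\equiv\infty$, and it attains the bound $\cD(t)$ in \textup{(1)} and in~\eqref{eqnSharp}. At no time $t$ can this bound be lowered, even for compactly supported $L^1$ data.
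\end{enumerate}
\end{theorem}

We do not know whether~\eqref{eqnSharp} also holds for $1/t_0<t<t_0$. In that range we prove it only up to an absolute constant factor.

The photon number can be computed at every time. For $x\ge0$, $r\in[0,\infty]$ and $E>0$, put
\begin{equation}\label{eqnTW}
  T_r(x,E)=\int_x^{\max(x,r)}\frac{dz}{\sqrt{g(z)^2+4E}},\qquad
  W_r(t,x)=\int_0^\infty\bigl(T_r(x,E)-t\bigr)_+\,dE .
\end{equation}

\begin{proposition}\label{ppnLoss}
For all $t>0$, $N[n(t,\cdot)]=\min_{y\in[0,\infty]}\{\Phi(y)+W_y(t,0)\}$.
\end{proposition}

It was shown in~\cite{BIP16} that $N[n_0]>4/3$ is sufficient for a condensate to form. We obtain a necessary and sufficient condition.

\begin{corollary}\label{clyCond}
Let $0\le n_0\in L^1$. The condensate mass $N[n_0]-N[n(t,\cdot)]$ converges as $t\to\infty$ to
\[
  \sup_{y\ge0}\int_0^y(n_0-\hat n_0)\,dx .
\]
A condensate forms in finite time if and only if this number is positive. Once formed, its mass increases strictly.
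\end{corollary}

Next we describe individual solutions. Let $R=\min\{y\in[0,\infty]: U_0(y)=0\}$ be the top of the initial spectrum. If $R=0$ then $n\equiv0$, and otherwise $\alpha<2$. Write
\[
  \kappa_r=1-\frac2r,\qquad \xi(x)=\frac{x}{2-x}.
\]

\begin{theorem}\label{thmRates}
Suppose $R>0$, and let $D(t)=\|n(t,\cdot)-\hat n_\alpha\|_{L^1}$. As $t\to\infty$:
\begin{enumerate}
\item If $\alpha=0$, $R>2$ and $\Phi>4/3$ on $[0,2)$, then $e^{4t/3}D(t)\to12\,\kappa_R^{2/3}$.
\item If $\alpha=0$, $R>2$ and $\Phi(y)=4/3$ for some $y<2$, then $e^{4t/3}D(t)\to9\cdot2^{1/3}\kappa_R^{2/3}$.
\item If $\alpha=0$ and $R\le2$, then $\limsup e^{2t}D(t)\le16$.
\item If $\alpha>0$, let $b\in[0,2)$ be the largest minimizer of $\Phi$, and put $\lambda_1=\xi(b)\xi(\alpha)$ and $\lambda_2=\kappa_R/\xi(\alpha)$. Then
\[
  e^{2t}D(t)\to16\max\{\lambda_1,\ \lambda_1+\lambda_2,\ -\lambda_2\}.
\]
\end{enumerate}
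\end{theorem}

Linearizing the characteristics at their rest points $x=0$ and $x=2$ suggests the rate $e^{-2t}$. The slower rate has a simple source. A characteristic that carries a small flux $E$ from high energy into the condensate must approach $x=2$, leave it, and then approach $x=0$. Each stage takes a time of about $\frac14\log(1/E)$, so $E$ is of order $e^{-4t/3}$.

One half of Corollary~\ref{clyCond} survives when diffusion is restored.

\begin{proposition}\label{ppnFull}
Let $n_0\ge0$ be bounded with $x^2n_0\to0$ as $x\to\infty$. Let $n$ be the solution of~\eqref{eqnKomp} studied in~\cite{EHV98,BILLP}, and let $n_P=x^2/(e^x-1)$. Then for all $t>0$,
\[
  N[n_0]-N[n(t,\cdot)]\le\sup_{y\ge0}\int_0^y(n_0-n_P)\,dx .
\]
\end{proposition}

This sharpens the bound $\int_0^\infty(n_0-n_P)_+\,dx$ of~\cite{BILLP}, and with it the condition $n_0\le n_P$ given there for the absence of photon loss.

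Our method is to pass to the primitive of $n$, which solves a convex Hamilton--Jacobi equation. This idea goes back to Lax and Ole\u\i nik~\cite{L57,O57}; see~\cite{KR02} for position-dependent fluxes and~\cite{CS04} for the variational tools. Formula~\eqref{eqnAlpha} is the analog of Fathi's formula for the limit of the Lax--Oleinik semigroup on a closed manifold~\cite{F98}. In that setting Iturriaga and S\'anchez-Morgado~\cite{IS09} proved exponential convergence in the uniform norm when the Aubry set consists of hyperbolic rest points, with some exponent and a constant depending on the data. See~\cite{CZ26} for recent work on periodic orbits. Those results do not apply to our half-line problem. They also do not control the total variation of the primitive, which is the quantity needed here. Cumulative distributions were used to study condensation in a related Fokker--Planck model in~\cite{CHR20}.

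\subsection*{Plan of this paper}
Section~\ref{sxnMain} states several auxiliary results and deduces the statements above from them. Section~\ref{sxnEntropy} defines entropy solutions and shows that they are given by a variational formula. Section~\ref{sxnFlux} contains the estimates on travel times and fluxes that produce the rates.

\section{Proof of the main theorem}\label{sxnMain}

The proof has three ingredients: a family of maximal solutions, a variational formula, and bounds on the flux. We present them in turn and postpone their proofs to Sections~\ref{sxnEntropy} and~\ref{sxnFlux}.

\subsection{Maximal solutions}
For $E\ge0$ let $p_E=\frac12\bigl(g+\sqrt{g^2+4E}\bigr)$. Then
\[
  F(x,p_E)=-E,\qquad p_0=g_+=\hat n_0,\qquad \partial_Ep_E=(g^2+4E)^{-1/2}.
\]
Let $E_r(t,x)$ be the positive root of $T_r(x,E)=t$, or $0$ if there is none, and put $\bar n_r(t,x)=p_{E_r(t,x)}(x)$. Since $T_r$ decreases in $E$, Fubini's theorem gives
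\begin{equation}\label{eqnW}
  W_r(t,x)=\int_x^\infty(\bar n_r-\hat n_0)\,dz
  =\max_{E\ge0}\Bigl\{\int_x^r(p_E-p_0)\,dz-Et\Bigr\},
\end{equation}
where the last expression applies for $x\le r$. Both $E_r$ and $W_r$ are non-decreasing in $r$ and non-increasing in $t$ and $x$. We drop the index when $r=\infty$, so $\bar n=\bar n_\infty$ and $\cD(t)=W(t,0)$. As $T(0,E)\le CE^{-1/4}$ for $E\ge1$, we have $\bar n\le C(1+t^{-2})$.

\begin{lemma}\label{lmaAsym}
Fix $r\in(2,\infty]$ and $z\in(0,2)$, and let $\eps=e^{-2t/3}$. As $t\to\infty$,
\begin{equation}\label{eqnWouter}
  W_r(t,z)\sim\frac{8\kappa_r}{\xi(z)}e^{-2t},\qquad
  W_2(t,0)\sim8e^{-2t},\qquad W_2(t,z)+W_z(t,0)=O(e^{-4t}).
\end{equation}
Let $\psi_r(X)>2X$ be the root of $\psi^2(\psi-2X)=64\kappa_r$. Then, locally uniformly for $X\ge0$,
\begin{equation}\label{eqnWinner}
  \frac{\bar n_r(t,\eps X)}{\eps}\to\psi_r(X),\qquad
  \frac{W_r(t,\eps X)}{\eps^2}\to\omega_r(X):=X^2+\psi_r\bigl(\tfrac34\psi_r-2X\bigr).
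\end{equation}
\end{lemma}

Implicit differentiation gives $\psi_r'=2\psi_r/(3\psi_r-4X)\in(0,2)$ and $\omega_r'=2X-\psi_r$, so $\omega_r$ is convex. With $X_r=\frac32(4\kappa_r)^{1/3}$ we have $\psi_r(X_r)=\frac83X_r$. Hence
\begin{equation}\label{eqnConsts}
  \omega_r(0)=12\kappa_r^{2/3},\qquad
  2\omega_r(X_r)=2X_r^2=9\cdot2^{1/3}\kappa_r^{2/3}<12\kappa_r^{2/3}.
\end{equation}

\subsection{A variational formula}
The primitive $U(t,x)=\int_x^\infty n\,dz$ should satisfy $\partial_tU=F(x,-\partial_xU)$. The corresponding action of a curve $\gamma$ is
\[
  \cA(\gamma)=\int_0^t\nu^2\,d\tau,\qquad \nu=\tfrac12\bigl(g(\gamma)-\dot\gamma\bigr).
\]
For $x,y\in[0,\infty)$ let $A_t(y,x)$ be the infimum of $\cA$ over real-valued $H^1$ curves with $\gamma(0)=y$ and $\gamma(t)=x$. Put $A_t(\infty,x)=H(x)+W(t,x)$.

\begin{lemma}\label{lmaAction}
For $y\in[0,\infty]$, $r\in[2,\infty]$ and $x\ge0$,
\[
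  A_t(y,0)=G(y)+W_y(t,0),\qquad \min_{z\in[r,\infty]}A_t(z,x)=H(x)+W_r(t,x).
\]
\end{lemma}

\begin{proposition}\label{ppnVar}
For any initial datum let
\begin{equation}\label{eqnVar}
  U(t,x)=S_tU_0(x):=\min_{y\in[0,\infty]}\{U_0(y)+A_t(y,x)\}.
\end{equation}
Then $n=-\partial_xU$ is an entropy solution with datum $U_0$, it satisfies~\eqref{eqnUniv}, and $U(t,x)=\int_x^\infty n\,dz$. Every entropy solution is of this form.
\end{proposition}

\begin{lemma}\label{lmaOrder}
If $r\ge\max(R,2)$, then $n\le\bar n_r$. Further, for each $t>0$ there is $\rho\in[0,2]$ such that $n(t,\cdot)\le\bar n_2(t,\cdot)$ a.e.\ on $(0,\rho)$ and $n(t,\cdot)\ge\hat n_0$ a.e.\ on $(\rho,\infty)$.
\end{lemma}

\subsection{Bounds on the flux}
The next lemma expresses that the flux toward high energy is $O(e^{-2t})$, whatever the data.

\begin{lemma}\label{lmaLower}
For $t\ge1$ and $x\in[0,2]$,
\begin{equation}\label{eqnLower}
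  U(t,x)\ge\min\{H(\alpha),H(x)\}-Ce^{-2t}.
\end{equation}
If in addition $r\in(2,\infty)$ and $U_0(r)<\infty$, then
\begin{equation}\label{eqnLower2}
  U(t,x)\ge\min\bigl\{H(\alpha)-Ce^{-2t},\ U_0(r)+H(x)-Ce^{-2t},\ H(x)+W_r(t,x)\bigr\}.
\end{equation}
\end{lemma}

At the limiting shock we need the exact constant.

\begin{lemma}\label{lmaShock}
If $0<\alpha<2$, then $e^{2t}\bigl(H(\alpha)-U(t,\alpha)\bigr)\to8\max\{\lambda_1,-\lambda_2\}$.
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{ppnLoss} and Corollary~\ref{clyCond}]
Take $x=0$ in~\eqref{eqnVar} and use Lemma~\ref{lmaAction}. This gives the proposition. For $n_0\in L^1$ it follows that the condensate mass equals
\[
  \max_{y\in[0,\infty]}\Bigl\{\int_0^y(n_0-\hat n_0)\,dx-W_y(t,0)\Bigr\}.
\]
We have $0\le W_y(t,0)\le\cD(t)\to0$, which gives the limit. A positive maximum is attained at some $y>0$. For such $y$, $W_y(t,0)$ is strictly decreasing in $t$, because $T_y(0,E)\to\infty$ as $E\to0$.
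\end{proof}

In the next two proofs we write
\[
  Q=\int_0^\infty(n-\hat n_\alpha)_+\,dx,\qquad P=\int_0^\infty(\hat n_\alpha-n)_+\,dx,\qquad L=Q-P .
\]
Thus $L=N[n(t,\cdot)]-H(\alpha)$, and the $L^1$ distance is $D=P+Q=2Q-L=2P+L$. By Proposition~\ref{ppnLoss},
\begin{equation}\label{eqnL}
  0\le L\le W_y(t,0)\quad\text{for every minimizer $y$ of $\Phi$.}
\end{equation}
If $\alpha>0$, all minimizers lie in $[0,2)$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Existence, uniqueness and~\eqref{eqnUniv} are contained in Proposition~\ref{ppnVar}. Part~(1) follows from Proposition~\ref{ppnLoss} and~\eqref{eqnL}.

For part~(3), the asymptotics of $\cD$ follow from~\eqref{eqnWinner} and~\eqref{eqnConsts}. If $U_0\equiv\infty$, then~\eqref{eqnVar} and~\eqref{eqnW} give $n=\bar n\ge\hat n_0$, and $\alpha=0$. For $n_0=k\mathbf 1_{[k,k+1]}$ with $k\ge2$ we also have $\alpha=0$. Proposition~\ref{ppnLoss} then gives $D\ge L\ge\min\{k-\frac43,W_k(t,0)\}$, and the right side tends to $\cD(t)$ as $k\to\infty$.

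We turn to part~(2), beginning with large $t$. Let $r\ge\max(R,2)$, and take $\rho$ from Lemma~\ref{lmaOrder}. Then $P\le G(\rho)$, and
\[
  Q\le\int_0^\alpha n\,dx+\int_0^\infty(n-\hat n_0)_+\,dx\le\int_0^\alpha n\,dx+W_2(t,0)+W_r(t,\rho).
\]
If $\alpha>0$, then~\eqref{eqnLower} and~\eqref{eqnL} give
\[
  \int_0^\alpha n\,dx=L+H(\alpha)-U(t,\alpha)\le W_2(t,0)+Ce^{-2t}.
\]
So in all cases $Q\le W_r(t,\rho)+Ce^{-2t}$ for $t\ge1$. Since $P\le Q$,
\begin{equation}\label{eqnD1}
  D\le W_r(t,\rho)+\min\{G(\rho),W_r(t,\rho)\}+Ce^{-2t}.
\end{equation}
Suppose $\Phi$ has a minimizer in $[0,2]$ and $r>2$. Then $L\le Ce^{-2t}$, and therefore
\begin{equation}\label{eqnD2}
  D\le2\min\{G(\rho),W_r(t,\rho)\}+Ce^{-2t}\le(2X_r^2+o(1))\eps^2 .
\end{equation}
In the last step we used $G(\rho)\le G(\eps X_r)$ if $\rho\le\eps X_r$, and $W_r(t,\rho)\le W_r(t,\eps X_r)$ otherwise.

Now take $r=\infty$, so that the error terms do not depend on the data. If $\alpha>0$, then~\eqref{eqnD2} and~\eqref{eqnConsts} give $D<\cD(t)$ for large $t$. If $\alpha=0$, there are three cases.

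\emph{Case 1: $\rho\ge\eps X_\infty$.} By~\eqref{eqnD1}, $D\le(2X_\infty^2+o(1))\eps^2<\cD(t)$ for large $t$.

\emph{Case 2: $\rho=\eps X$ with $1\le X\le X_\infty$.} By~\eqref{eqnD1}, $D\le(\omega_\infty(X)+X^2+o(1))\eps^2$. The function $\omega_\infty(X)+X^2$ is convex. It equals $12$ at $X=0$ and $2X_\infty^2<12$ at $X=X_\infty$. Its maximum over $[1,X_\infty]$ is therefore below $12$, and again $D<\cD(t)$ for large $t$.

\emph{Case 3: $\rho\le\eps$.} Since $\psi_\infty$ increases from $\psi_\infty(0)=4$, we have $\psi_\infty(X)>4X$ on $[0,1]$. Hence $\bar n\ge2\hat n_0$ on $[0,\eps]$ for large $t$. There $0\le n\le\bar n$, while $\hat n_0\le n\le\bar n$ for $x>\eps$. Thus $|n-\hat n_0|\le\bar n-\hat n_0$ a.e., and $D\le\cD(t)$.

Next let $t\to0$. Then $E(t,2)\to\infty$ and $W(t,2)\to\int_0^\infty T(2,E)\,dE=\infty$. In particular $\bar n\ge2\ge2\hat n_0$ on $[0,2]$ for small $t$, and the argument of Case~3 settles $\alpha=0$. If $\alpha>0$, then for small $t$,
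\[
  D\le L+\tfrac83\le W_2(t,0)+W(t,2)\le\cD(t).
\]
The last inequality follows from~\eqref{eqnTW} and $T(0,E)=T_2(0,E)+T(2,E)$. This proves~\eqref{eqnSharp}. Finally, on $[1/t_0,t_0]$ we have $D\le\cD(t)+\frac83\le C\cD(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRates}]
(1) Fix $r\in(2,R)$. By lower semicontinuity, $\min_{[0,r]}\Phi>4/3$. So Proposition~\ref{ppnLoss} gives $L\ge W_r(t,0)$ for large $t$. Also $Q\le W_R(t,0)$ by Lemma~\ref{lmaOrder}. Hence
\[
  W_r(t,0)\le D\le2W_R(t,0)-W_r(t,0).
\]
Apply Lemma~\ref{lmaAsym} and let $r\to R$.

(2) The upper bound is~\eqref{eqnD2} with $r=R$. For the lower bound fix $r\in(2,R)$, so that $0<U_0(r)<\infty$. At $x=\eps X_r$, inequality~\eqref{eqnLower2} gives
\[
  Q\ge U(t,x)-H(x)\ge\min\{G(x)-Ce^{-2t},\,W_r(t,x)\}=(X_r^2+o(1))\eps^2
\]
for large $t$. Since $D=2Q-L$ and $L\le Ce^{-2t}$, it remains to let $r\to R$.

(3) Here $D\le2Q\le2W_2(t,0)$, and~\eqref{eqnWouter} applies.

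(4) We have $L\le W_b(t,0)=O(e^{-4t})$ and
\[
  Q=L+\bigl(H(\alpha)-U(t,\alpha)\bigr)+I,\qquad I=\int_\alpha^\infty(n-\hat n_0)_+\,dx .
\]
If $R\le2$, then $I\le W_2(t,\alpha)=O(e^{-4t})$. If $R>2$, then $I\le W_R(t,\alpha)$. In this case fix $x\in(\alpha,2)$ and $r\in(2,R)$. For large $t$ the third entry in~\eqref{eqnLower2} is the smallest, so $I\ge U(t,x)-H(x)\ge W_r(t,x)$. Using~\eqref{eqnWouter} and letting $x\to\alpha$ and $r\to R$, we find in both cases that $e^{2t}I\to8(\lambda_2)_+$. Lemma~\ref{lmaShock} now gives
\[
  e^{2t}D\to16\bigl(\max\{\lambda_1,-\lambda_2\}+(\lambda_2)_+\bigr),
\]
which is the stated limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppnFull}]
We use the following facts from~\cite[Section 2]{BILLP}. The solution is non-negative and belongs to $C([0,\infty);L^1)\cap C^{2,1}((0,\infty)^2)$. Its flux at $x$ tends to $0$ as $x\to\infty$, in $L^1(t_1,t_2)$ for $0<t_1<t_2$. Since $n_P$ has zero flux, $Z=\int_x^\infty(n-n_P)\,dz$ satisfies
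\[
  \partial_tZ=\mathcal LZ:=x^2\partial_x^2Z-(g-n-n_P)\partial_xZ .
\]
Moreover $Z$ is continuous on $[0,T]\times[0,\infty]$ and vanishes at $x=\infty$. For $\beta=\log(1+1/x)$ we compute
\[
  \mathcal L\beta=\frac{2x+1}{(x+1)^2}+\frac{g-n-n_P}{x(x+1)}\le3 .
\]
So for $\delta>0$, the function $Z+\delta(\beta+4t)$ is a strict super-solution that tends to $+\infty$ as $x\to0$. Its minimum is attained at $t=0$ or at $x=\infty$. Letting $\delta\to0$ gives $Z(t,0)\ge\inf_yZ(0,y)$, which is the claim.
\end{proof}

\section{Entropy solutions}\label{sxnEntropy}

This section proves Proposition~\ref{ppnVar} and Lemmas~\ref{lmaAction} and~\ref{lmaOrder}. We use Kru\v zkov's entropies~\cite{Kr70}, as in~\cite{BIP16}, but we assume nothing near $t=0$ or $x=0$.

\begin{definition}\label{dfnEntropy}
An \emph{entropy solution} of~\eqref{eqnModel} is a non-negative $n\in L^2_\loc((0,\infty)^2)$ with the following properties.
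\begin{enumerate}
\item The equation $\partial_tn+\partial_xF(x,n)=0$ holds in distributions.
\item For every $k\in\mathbb R$, in distributions,
\[
  \partial_t|n-k|+\partial_x\bigl[|n-k|(g-n-k)\bigr]+\sgn(n-k)\,g'k\le0 .
\]
\item For $0<\tau<T$, $\int_\tau^T|F(r,n(t,r))|\,dt\to0$ as $r\to\infty$.
\end{enumerate}
Solutions that agree a.e.\ are identified, and limits in $r$ or $t$ may omit a null set.
\end{definition}

\subsection{Optimal paths}
A \emph{path} from $y\in[0,\infty]$ to $x\ge0$ is a function $\gamma\in H^1_\loc((0,t])$ with $\gamma(0+)=y$ and $\gamma(t)=x$. For finite $y$,
\begin{equation}\label{eqnMech}
  \cA(\gamma)=\frac14\int_0^t\bigl(\dot\gamma^2+g(\gamma)^2\bigr)\,d\tau-\frac12\int_y^xg\,dz .
\end{equation}
By the direct method, $A_t(y,x)$ is then attained, and it is continuous in $(t,y,x)$.

For any $p$ we have $\nu^2\ge2p\nu-p^2=-p\dot\gamma+F(\gamma,p)$. Taking $p=p_E(\gamma)$, we find for every path
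\begin{equation}\label{eqnCalib}
  \cA(\gamma)\ge\int_x^yp_E\,dz-Et,
\end{equation}
with equality if $\dot\gamma=-\sqrt{g(\gamma)^2+4E}$. The case $E=0$, applied on a subinterval, gives
\begin{equation}\label{eqnCalib0}
  \cA(\gamma)\ge G(\gamma(\tau_1))-G(\gamma(\tau_2))\qquad(0\le\tau_1\le\tau_2\le t).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lmaAction}]
Let $y\ge x$. By~\eqref{eqnW} and~\eqref{eqnCalib}, each path from $y$ to $x$ has action at least $G(y)-G(x)+W_y(t,x)$. If $E_y(t,x)>0$, equality holds for the solution of $\dot\gamma=-\sqrt{g^2+4E_y}$, whose travel time is $t$. Since $E_y(t,0)>0$ for $y>0$, and the case $y=0$ is trivial, the first formula follows.

We also obtain $A_t(z,x)\ge H(x)+W_r(t,x)$ for $z\ge r\ge2$, the right side being $0$ if $x\ge r$. Equality holds at $z=r$ if $E_r(t,x)>0$. If $E_r(t,x)=0$, then $x\ge2$ and the right side vanishes. The backward solution of $\dot\gamma=g(\gamma)$ from $(t,x)$ then either starts at a finite $z\ge r$, or blows up. In the first case $A_t(z,x)=0$. In the second, $x\ge s(t)$ and $A_t(\infty,x)=0$.
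\end{proof}

Since $W_r\uparrow W$ as $r\to\infty$, Lemma~\ref{lmaAction} shows that $(t,y)\mapsto A_t(y,x)$ is lower semicontinuous at $y=\infty$. So the minimum in~\eqref{eqnVar} is attained. Also $0\le U\le H+W$, so $U=0$ for $x\ge s(t)$.

Note that $s$ solves $\dot s=g(s)$ with $s(0+)=\infty$. For $x\le s(t)$, the proof above shows that $A_t(\infty,x)$ is the least action of a path from $\infty$ to $x$. For such $x$, therefore, $U(t,x)$ is the minimum of $U_0(\gamma(0))+\cA(\gamma)$ over all paths ending at $x$. We call the minimizers \emph{optimal paths}.

\begin{lemma}\label{lmaPaths}
Let $\gamma$ be an optimal path for $(t,x)$, starting at $y$. Then $\gamma$ is smooth on $(0,t]$, and
\[
  \ddot\gamma=g(\gamma)g'(\gamma),\qquad \dot\nu=-g'(\gamma)\nu,\qquad
  f:=F(\gamma,\nu)=\tfrac14\bigl(g(\gamma)^2-\dot\gamma^2\bigr)\ \text{ is constant.}
\]
Moreover $0\le\gamma(\tau)\le s(\tau)$ and $0\le\nu(\tau)\le\bar n_y(\tau,\gamma(\tau))$. If $r\ge\max(R,2)$, then $\nu(t)\le\bar n_r(t,x)$.
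\end{lemma}

\begin{proof}
The path minimizes the action on compact subintervals, so it is smooth and solves the Euler--Lagrange equation. This gives the displayed identities. An excursion below $0$ has positive action and could be replaced by resting at $0$. Hence $\gamma\ge0$.

The sign of $\nu$ is constant. Suppose $\nu<0$. Then the backward solution of $\dot\beta=g(\beta)$ from $(t,x)$ lies above $\gamma$, and it is finite on $(0,t]$ because $x\le s(t)$. It has zero action and $U_0(\beta(0))\le U_0(y)$, which contradicts optimality. So $\nu\ge0$. This means $\dot\gamma\le g(\gamma)$, and hence $\gamma\le s$.

If $f\ge0$, then $\nu\le\hat n_0(\gamma)$, and both upper bounds follow. If $f<0$, then $\nu=p_{-f}(\gamma)$ and $\dot\gamma=-\sqrt{g^2-4f}$. So $-f=E_y(\tau,\gamma(\tau))$ and $\nu=\bar n_y(\tau,\gamma)$. In this case $y>r$ is impossible, since it would give
\[
  U(t,x)\ge H(x)+W_y(t,x)>H(x)+W_r(t,x),
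\]
whereas $U\le H+W_r$ by Lemma~\ref{lmaAction} and the fact that $U_0=0$ on $[r,\infty]$.
\end{proof}

\subsection{Existence}
We show in three steps that~\eqref{eqnVar} defines an entropy solution with datum $U_0$.

\emph{Step 1: Regularity.} Let $\gamma$ be optimal for $(t,x)$, and let $\delta=\min(t/2,1)$. For $(t',x')$ near $(t,x)$, keep $\gamma$ on $[0,t-\delta]$ and continue it by
\[
  \tilde\gamma\bigl(t-\delta+\ell(\delta+t'-t)\bigr)=\gamma(t-\delta+\ell\delta)+\ell(x'-x),\qquad0\le\ell\le1 .
\]
The function $\Psi(t',x')=U_0(\gamma(0))+\cA(\tilde\gamma)$ is smooth and touches $U$ from above at $(t,x)$. Lemma~\ref{lmaPaths} bounds $\gamma$ and $\dot\gamma$ on $[t-\delta,t]$. So the derivatives of $\Psi$ are bounded, locally uniformly in $t>0$. As $U$ vanishes for $x\ge s(t)$, it follows that $U$ is locally Lipschitz on $(0,\infty)\times[0,\infty)$.

At $(t,x)$ the first variation gives $\partial_{x'}\Psi=-\nu(t)$ and $\partial_{t'}\Psi=f$. Therefore
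\begin{equation}\label{eqnDerivs}
  \partial_xU(t,x)=-\nu(t),\qquad\partial_tU(t,x)=f,
\end{equation}
each at every point with $0<x\le s(t)$ where that partial derivative exists. Thus $n=-\partial_xU$ satisfies $0\le n\le\bar n$, and $\partial_tU=F(x,n)$ a.e. This proves (1) and (3) of Definition~\ref{dfnEntropy}.

Since $g''=-2$, $\nu\ge0$ and $|g'(\gamma)|\le C/\delta$ on $[t-\delta,t]$, we also have
\[
  \partial_{x'}^2\Psi(t,x)=\int_{t-\delta}^t\Bigl[\tfrac12\bigl(g'(\gamma)\ell-\tfrac1\delta\bigr)^2-2\nu\ell^2\Bigr]d\tau\le\frac C\delta,
  \qquad\ell=\frac{\tau-t+\delta}{\delta}.
\]
So $U(t,\cdot)$ is semiconcave, and $\partial_xn\ge-C/\delta$. Together with $s(t)\le C/\delta$ and $\bar n\le C/\delta^2$, this gives~\eqref{eqnUniv}.

\emph{Step 2: The entropy inequality.} Let a superscript $h$ denote mollification in $x$ at scale $h$. Then
\[
  \partial_tn^h+\partial_xF(x,n^h)=\partial_x(a_h+b_h),\qquad a_h=(n^2)^h-(n^h)^2,\quad b_h=gn^h-(gn)^h .
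\]
Locally, $0\le a_h\to0$ in $L^1$ and $b_h=O(h)$ uniformly. Also $\partial_xn^h$ is locally bounded below and bounded in $L^1$. Multiply by $\eta'(n^h)\phi$, where $\eta$ is smooth and convex and $\phi\ge0$ is a test function. The right side contributes
\[
  -\iint(a_h+b_h)\bigl(\eta''(n^h)\,\partial_xn^h\,\phi+\eta'(n^h)\,\partial_x\phi\bigr)\,dx\,dt\le o(1).
\]
Letting $h\to0$ and then $\eta\to|\cdot-k|$ proves (2).

\emph{Step 3: The initial datum.} Fix $x\ge0$. The constant path gives $U(t,x)\le U_0(x)+tg(x)^2/4$. Since $\nu^2\ge\dot\gamma^2/8-g^2/4$, a path ending at $x$ that leaves $[x-\delta,x+\delta]$ has action at least $\delta^2/(8t)-O(t)$. Hence $\liminf_{t\to0}U(t,x)\ge U_0(x+\delta)$ for every $\delta>0$. By right-continuity, $U(t,x)\to U_0(x)$.

We record a stronger statement for data $0\le n_0\in C^1_c(0,\infty)$. By the same estimate, optimal paths ending at $x>0$ shrink to $x$ as $t\to0$. Varying the starting point gives $\nu(0)=n_0(\gamma(0))$. So $\nu(t)\to n_0(x)$, by the equation for $\nu$. Since also $N[n(t,\cdot)]\to N[n_0]$, Scheff\'e's lemma shows that $n(t,\cdot)\to n_0$ in $L^1$.

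\begin{proof}[Proof of Lemma~\ref{lmaOrder}]
The first claim follows from Lemma~\ref{lmaPaths} and~\eqref{eqnDerivs}. Let $\rho$ be the infimum of those $x\in(0,2]$ that are reached by an optimal path starting above $2$. Put $\rho=2$ if there are none. For a.e.\ $x<\rho$, Lemma~\ref{lmaPaths} gives $n\le\bar n_2$.

Let $\rho<x<2$, and let $\gamma$ be optimal for $(t,x)$. There is an optimal path $\gamma_1$ with $\gamma_1(0)>2$ and $\gamma_1(t)<x$. If $\gamma(0)\le2$, the two paths meet at an interior time. Exchanging their final parts preserves the total cost, so both new paths are optimal, and hence smooth. Then $\gamma=\gamma_1$ by ODE uniqueness, which is absurd. So $\gamma$ starts above $2$ and crosses $2$ with non-zero velocity. This gives $f<0$ and $\nu(t)=p_{-f}(x)>\hat n_0(x)$. For $x\ge2$ there is nothing to prove.
\end{proof}

\subsection{Contraction and uniqueness}
We first check that the variational formula is stable.

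\begin{lemma}\label{lmaStable}
If initial data $U_0^k$ converge a.e.\ to $U_0$ and $t_k\to t>0$, then $S_{t_k}U_0^k\to S_tU_0$ pointwise.
\end{lemma}

\begin{proof}
For finite $y$, use points $y'>y$ of convergence as competitors and let $y'\downarrow y$. Together with the competitor $y=\infty$, this gives $\limsup S_{t_k}U_0^k\le S_tU_0$. Conversely, let minimizers $y_k$ converge along a subsequence to $y\in[0,\infty]$. Monotonicity and right-continuity give $\liminf U_0^k(y_k)\ge U_0(y)$. The lower semicontinuity of $A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppnVar}]
It remains to show that an arbitrary entropy solution $m$ is given by~\eqref{eqnVar}.

\emph{Step 1: Support.} The function $\zeta=e^{2t}(1-2/x)$ satisfies $\partial_t\zeta+g\partial_x\zeta=0$ and $\partial_x\zeta>0$. Fix $0<\tau<T$. Let $\sigma$ be smooth, bounded and non-decreasing, and zero exactly on $(-\infty,e^{2\tau}]$. Then $\sigma(\zeta)=0$ for $t\le\tau$ and for $x\le2$. Let $\vartheta\ge0$ be smooth, with $\vartheta'<0$ on $(0,T)$ and $\vartheta=0$ on $[T,\infty)$. Let $\chi\ge0$ be a cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

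Test the equation with $\sigma(\zeta)\vartheta(t)\chi(x/r)$. Since $m\partial_t\zeta+F(x,m)\partial_x\zeta=-m^2\partial_x\zeta\le0$, we obtain
\[
  \iint m\,\sigma(\zeta)\,|\vartheta'|\,\chi(x/r)\,dx\,dt\le\frac{\mathrm{const}}{r}\int_r^{2r}\!\!\int_\tau^T|F(x,m)|\,dt\,dx .
\]
The right side tends to $0$ as $r\to\infty$. As $\tau$ and $T$ are arbitrary, $m=0$ a.e.\ where $\zeta>1$, that is, where $x>s(t)$.

\emph{Step 2: Doubling of variables.} For any two entropy solutions $n$ and $m$,
\begin{equation}\label{eqnKato}
  \partial_t|n-m|+\partial_x\bigl[|n-m|(g-n-m)\bigr]\le0 .
\end{equation}
This is Kru\v zkov's inequality~\cite{Kr70}, and we check that his argument works in $L^2_\loc$. Write $n=n(t,x)$ and $m=m(\tau,y)$. Take $\varphi=\phi(t,x)j_h(t-\tau)j_h(x-y)$, with $\phi\ge0$ a test function and $j_h$ a mollifier. Adding the two entropy inequalities shows that
\begin{multline*}
  |n-m|\bigl[\partial_t\phi+(g(x)-n-m)\partial_x\phi\bigr]j_h(t-\tau)j_h(x-y)\\
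  +|n-m|\,\partial_y\bigl[(g(y)-g(x))\varphi\bigr]+\sgn(n-m)\bigl(g'(y)-g'(x)\bigr)m\varphi
\end{multline*}
has a non-negative integral over all four variables. The third term contributes $O(h)$. The kernel in the second term has zero integral in $y$, is $O(h^{-2})$, and is supported where $|t-\tau|,|x-y|\le h$. We may therefore subtract $|n(t,x)-m(t,x)|$ from its coefficient, and the term tends to $0$ by continuity of translations in $L^1$. The first term yields~\eqref{eqnKato} by continuity of translations in $L^2$.

Let $\chi_k(x)=\min\{(kx-1)_+,1\}$. Since $n,m\ge0$, the flux in~\eqref{eqnKato} is at most $g^2/4\le x^2$ on $(0,2)$. Using Step~1 for large $x$, we get
\begin{equation}\label{eqnContract}
  \frac d{dt}\int_0^\infty|n-m|\,\chi_k\,dx\le\frac4{k^2}
\end{equation}
in distributions.

\emph{Step 3: Identification.} Let $M(t,x)=\int_x^\infty m(t,z)\,dz$. Almost every $\tau>0$ is a Lebesgue point of $t\mapsto m(t,\cdot)\in L^1(1/k,\infty)$ for all $k$. Fix such a $\tau$. Choose $0\le n_0^k\in C^1_c(0,\infty)$ within $1/k$ of $m(\tau,\cdot)\mathbf 1_{(1/k,\infty)}$ in $L^1$, and let $U_0^k$ be the corresponding datum. Its variational solution attains $n_0^k$ in $L^1$. Start this solution at time $\tau$ and compare it with $m$ using~\eqref{eqnContract}. For a.e.\ $t>\tau$ this gives
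\[
  |M(t,x)-S_{t-\tau}U_0^k(x)|\le\frac1k+\frac{4t}{k^2}\qquad(x\ge2/k).
\]
By Lemma~\ref{lmaStable}, $M(t,\cdot)=S_{t-\tau}M(\tau,\cdot)$. By Helly's theorem, there are such times $\tau_j\to0$ for which $M(\tau_j,\cdot)$ converges a.e.\ to an initial datum $U_0$. Using Lemma~\ref{lmaStable} again, $M(t,\cdot)=S_tU_0$ for a.e.\ $t$. Since $S_tU_0\to U_0$ as $t\to0$, the datum of $m$ is $U_0$, and it determines $m$.
\end{proof}

\begin{remark}
For data in $L^1$, the initial and boundary conditions hold in a stronger sense. By~\eqref{eqnContract}, the flow is an $L^1$ contraction on $C^1_c$ data. Lemma~\ref{lmaStable} and weak lower semicontinuity of the norm extend this to $L^1$ data. By density, $n(t,\cdot)\to n_0$ in $L^1$. Also, for a.e.\ $r\ge2$,
\[
  \int_0^T|F(r,n)|\,dt=U_0(r)-U(T,r)\le U_0(r),
\]
so the no-flux condition holds down to $t=0$, as required in~\cite{BIP16}. For compactly supported data, our solution coincides with theirs by uniqueness.
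\end{remark}

\section{Travel times and flux estimates}\label{sxnFlux}

We now prove Lemmas~\ref{lmaAsym}, \ref{lmaLower} and~\ref{lmaShock}, one in each subsection.

\subsection{The boundary layer at zero energy}
For $0<f<1/4$ let $a=a(f)\in(0,1)$ solve $g(a)=2\sqrt f$. Define
\[
  \Theta_f(z)=\int_a^z\frac{dy}{\sqrt{g(y)^2-4f}}\qquad(a\le z\le2-a).
\]
Fix $z\in(0,2)$ and $r\in(2,\infty]$. We claim that as $x$, $E$ and $f$ tend to $0$ from above,
\begin{equation}\label{eqnTimes}
\begin{aligned}
  T_z(x,E)&=\tfrac12\log\frac{4\xi(z)}{p_E(x)}+o(1),&
  T_2(z,E)&=\tfrac12\log\frac{4}{\xi(z)\sqrt E}+o(1),\\
  T_r(2,E)&=\tfrac12\log\frac{4\kappa_r}{\sqrt E}+o(1),&
  \Theta_f(z)&=\tfrac12\log\frac{4\xi(z)}{\sqrt f}+o(1).
\end{aligned}
\end{equation}

To see this, fix a small $\delta>0$. On $[0,\delta]$ use $g$ as the integration variable, so that $dy=\frac12(1+O(g))\,dg$. For small $E$ of either sign, and $x\in[0,\delta]$ with $g(x)^2+4E\ge0$, this gives
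\[
  \int_x^\delta\frac{dy}{\sqrt{g^2+4E}}=\frac12\log\frac{p_E(\delta)}{p_E(x)}+O(\delta).
\]
Here $p_E$ is defined by the same formula when $E<0$. As $E\to0$, the integral over $[\delta,z]$ tends to $\frac12\log(\xi(z)/\xi(\delta))$, and $p_E(\delta)\to g(\delta)=(2-\delta)^2\xi(\delta)$. Letting $\delta\to0$ proves the first formula. It also proves the last, since $p_{-f}(a)=\sqrt f$.

The second formula follows from the first, because $g(2-y)=g(y)$ and $\xi(2-z)=1/\xi(z)$. The third is the same computation on $[2,r]$, using $\int_{2+\delta}^rdy/|g|=\frac12\log(\kappa_r/\kappa_{2+\delta})$ and $|g(2+\delta)|=(2+\delta)^2\kappa_{2+\delta}$.

\begin{proof}[Proof of Lemma~\ref{lmaAsym}]
Adding the formulas in~\eqref{eqnTimes} gives, up to $o(1)$,
\[
  T_r(z,E)=\tfrac12\log\frac{16\kappa_r}{\xi(z)E},\qquad
  T_2(0,E)=\tfrac12\log\frac{16}E,\qquad
  T_r(x,E)=\tfrac12\log\frac{64\kappa_r}{E\,p_E(x)} .
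\]
Only $E\le E(t,0)$ contributes to~\eqref{eqnTW}, and $E(t,0)\to0$ as $t\to\infty$. So the errors amount to changing $t$ by $o(1)$. Now~\eqref{eqnWouter} follows from
\[
  \int_0^\infty\tfrac12\log_+(c/E)\,dE=\frac c2,\qquad\int_0^\infty\tfrac12\log_+(c/\sqrt E)\,dE=\frac{c^2}4 .
\]

Next put $x=\eps X$ and $E=\eps^2q(q-2X)$ with $q>2X$. Then $p_E(x)=(1+o(1))\eps q$, and
\[
  T_r(x,E)-t=\frac12\log\frac{64\kappa_r}{q^2(q-2X)}+o(1).
\]
The logarithm vanishes at $q=\psi_r(X)$, which gives the first limit in~\eqref{eqnWinner}. Integrating by parts in~\eqref{eqnTW},
\[
  \frac{W_r(t,\eps X)}{\eps^2}\to\frac12\int_{2X}^{\psi_r}q(q-2X)\Bigl(\frac2q+\frac1{q-2X}\Bigr)dq
  =\tfrac34\psi_r^2-2X\psi_r+X^2 .\qedhere
\]
\end{proof}

\subsection{An upper bound on the flux}
Let $\gamma$ be an optimal path with $f>0$. Then $0<\nu<g(\gamma)$, so $\gamma$ lies in $(0,2)$ and $f\le1/4$. If $f=1/4$, then $\gamma\equiv1$. Otherwise $\gamma$ is part of a periodic orbit between the turning points $a$ and $2-a$, with half-period $\theta(f)=2\Theta_f(1)$. We use the classical principle that an extremal stops minimizing beyond a point where it meets another extremal with the same start and the same action.

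\begin{lemma}\label{lmaFlux}
If $0<f<1/4$, then $t\le\theta(f)$. Every optimal path with $t\ge1$ satisfies $f\le Ce^{-2t}$.
\end{lemma}

\begin{proof}
By the symmetry of $g$, we have $\gamma(\tau+\theta)=2-\gamma(\tau)$. Suppose $t>\theta$, and choose $\tau_0\in(0,t-\theta)$ with $\dot\gamma(\tau_0)\ne0$. On $[\tau_0,\tau_0+\theta]$ replace $\gamma(\tau)$ by $2-\gamma(2\tau_0+\theta-\tau)$. The endpoints and the action are unchanged, so the new path is optimal. But its velocity jumps from $\dot\gamma(\tau_0)$ to $-\dot\gamma(\tau_0)$ at $\tau_0$. This contradicts Lemma~\ref{lmaPaths}.

By~\eqref{eqnTimes}, $\theta(f)=\frac12\log(16/f)+o(1)$ as $f\to0$. With $k=2\sqrt f$, the substitution $y=1+\sqrt{1-k}\,\sin\phi$ gives
\[
  \theta(f)=\int_{-\pi/2}^{\pi/2}\frac{d\phi}{\sqrt{1+k-(1-k)\sin^2\phi}}\le\frac\pi{\sqrt{2k}} .
\]
Hence $\theta(f)\le\frac12\log(C/f)$ on $(0,1/4)$, and so $f\le Ce^{-2t}$. If $f=1/4$, then $t/4=\cA(\gamma)\le H(1)+W(1,1)$. So $t\le C$, and the bound holds in this case too.
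\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmaLower}]
Let $\gamma$ be optimal for $(t,x)$, starting at $y$. If $y>2$, it passes through $2$. If $y\le2$, then~\eqref{eqnMech} and $U\le H+W$ give $\int_0^tg(\gamma)^2\,d\tau\le C$. So as $t\to\infty$, the path comes within $o(1)$ of $0$ or of $2$. By~\eqref{eqnCalib0}, these two alternatives give respectively
\begin{equation}\label{eqnAlt}
  U(t,x)\ge\Phi(y)-o(1),\qquad U(t,x)\ge U_0(y)+H(x)-o(1).
\end{equation}
Therefore $\liminf_{t\to\infty}U(t,x)\ge\min\{H(\alpha),H(x)\}$. For $x>0$, Lemma~\ref{lmaFlux} and~\eqref{eqnDerivs} give $\partial_tU(t,x)\le Ce^{-2t}$ for a.e.\ $t\ge1$. Integrating from $t$ to $\infty$ proves~\eqref{eqnLower}. The case $x=0$ follows by continuity.

For~\eqref{eqnLower2}, let $c=U_0(r)$ and $\tilde U_0=(U_0-c)_+$. Split the minimum in~\eqref{eqnVar} at $y=r$. By Lemma~\ref{lmaAction},
\[
  U(t,x)\ge\min\{c+S_t\tilde U_0(x),\ H(x)+W_r(t,x)\}.
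\]
Now apply~\eqref{eqnLower} to $\tilde U_0$, noting that $\min(\tilde U_0+G)\ge H(\alpha)-c$.
\end{proof}

\subsection{The flux through the limiting shock}

\begin{proof}[Proof of Lemma~\ref{lmaShock}]
Put $\lambda=\max\{\lambda_1,-\lambda_2\}\ge0$. We first bound $U(t,\alpha)$ from above. Fix $x,y\in(0,2)$. For small $f>0$, consider the orbit that descends from $y$ to $a(f)$ and then rises to $x$. Its duration is
\[
  t(f)=\Theta_f(y)+\Theta_f(x)=\frac12\log\frac{16\xi(x)\xi(y)}f+o(1).
\]
By continuity, every large $t$ occurs in this way. Along the orbit, $\nu^2=\frac12\dot\gamma^2+f-\frac12g\dot\gamma$. Also, by Fubini's theorem,
\[
  \frac12\int_a^x\sqrt{g^2-4f}\,dz=\frac12G(x)-\int_0^f\Theta_{f'}(x)\,df' .
\]
So the action equals
\[
  G(y)+f\,t(f)-\int_0^ft(f')\,df'=G(y)-\bigl(\tfrac12+o(1)\bigr)f .
\]
This shows that
\begin{equation}\label{eqnTurn}
  A_t(y,x)\le G(y)-\bigl(8\xi(x)\xi(y)+o(1)\bigr)e^{-2t}.
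\end{equation}

If $b>0$, taking $y=b$ gives $U(t,\alpha)\le H(\alpha)-(8\lambda_1+o(1))e^{-2t}$. The same holds if $b=0$, since then $U(t,\alpha)\le U(t,0)\le\Phi(0)=H(\alpha)$. If $R<2$, the reflection $\gamma(\tau)\mapsto2-\gamma(t-\tau)$ and~\eqref{eqnTurn} give
\[
  U(t,\alpha)\le A_t(R,\alpha)=A_t(2-\alpha,2-R)\le H(\alpha)+(8\lambda_2+o(1))e^{-2t}.
\]
Here we used $G(2-\alpha)=H(\alpha)$ and $\xi(2-R)=-\kappa_R$. If $R\ge2$, then $\lambda=\lambda_1$. So in all cases $H(\alpha)-U(t,\alpha)\ge(8\lambda+o(1))e^{-2t}$. With~\eqref{eqnLower}, this also shows that $U(t,\alpha)\to H(\alpha)$.

For the reverse inequality, we claim that optimal paths for $(t,\alpha)$ satisfy $f\le(16\lambda+o(1))e^{-2t}$. It suffices to consider a sequence of such paths with $t\to\infty$ and $f>0$. Let $y=\gamma(0)\in(0,2)$. By Lemma~\ref{lmaFlux}, $f\to0$, and each path turns at most once in $(0,t)$. A path that turns at $a$ has $\min\gamma=a\to0$, and one that turns at $2-a$ has $\max\gamma\to2$. A monotone path also comes within $o(1)$ of $0$ or of $2$, as in the proof of Lemma~\ref{lmaLower}. Along a subsequence, one of the following cases therefore holds.

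\emph{Case 1: $\gamma$ does not turn at $2-a$, and $\min\gamma\to0$.} Then $t\le\Theta_f(y)+\Theta_f(\alpha)$. By~\eqref{eqnAlt}, $\Phi(y)\to\min\Phi$, so $\limsup y\le b$ by lower semicontinuity. For each small $\delta>0$ we may thus replace $y$ by $b+\delta$, and~\eqref{eqnTimes} gives
\[
  f\le\bigl(16\xi(b+\delta)\xi(\alpha)+o(1)\bigr)e^{-2t}.
\]

\emph{Case 2: $\gamma$ does not turn at $a$, and $\max\gamma\to2$.} Then $t\le\Theta_f(2-y)+\Theta_f(2-\alpha)$. By~\eqref{eqnAlt}, $U_0(y)\to0$, so $\liminf y\ge R$. In particular $R\le2$, and
\[
  f\le\bigl(16\xi(2-R+\delta)\xi(2-\alpha)+o(1)\bigr)e^{-2t}.
\]

Letting $\delta\to0$ proves the claim. Finally, by~\eqref{eqnDerivs},
\[
  H(\alpha)-U(t,\alpha)=\int_t^\infty\partial_\tau U(\tau,\alpha)\,d\tau\le(8\lambda+o(1))e^{-2t}.\qedhere
\]
\end{proof}

\end{document}
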